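\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\tS}{\widetilde{S}}
\newcommand{\Teich}{\mathcal{T}_S}
\newcommand{\R}{\mathbb R}
\newcommand{\PSL}{\mathsf{PSL}(2,\R)}
\newcommand{\Hyp}{\mathsf{H}^2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\area}{\operatorname{area}}

\begin{document}
\title[Properness of the energy]{An Elementary Proof that the Energy of
Twisted Harmonic Maps is Proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometric action $\rho$ of a closed surface group on a nonpositively
curved metric space determines an energy function $E_\rho$ on
Teichm\"uller space. Goldman and Wentworth proved that $E_\rho$ is proper
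when $\rho$ is convex cocompact, and proper modulo $\Gamma$ when $\rho$
embeds the surface group as a normal subgroup of a convex cocompact group
$\Gamma$. We derive both theorems from one integral inequality, which
follows directly from the definition of energy. The proof uses no
existence, regularity or compactness theorem for maps, and neither the
collar lemma nor Mumford's compactness theorem. It needs no hypothesis on
torsion or centralizers in $\Gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a closed orientable surface $S$ of genus at least two, and a complete
CAT(0) space $X$ (an {\em NPC space\/}), for example a symmetric space of
noncompact type. Let $\rho$ be an isometric action of $\pi_1(S)$ on $X$.
To a conformal structure on $S$ associate the infimum of the energies of
$\rho$-equivariant maps $\tS\to X$. This is the energy of the twisted
harmonic map whenever there is one, and it defines a function
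\[
\Teich\xrightarrow{E_\rho}\R
\]
on Teichm\"uller space. We give a short proof of two theorems of Goldman
and Wentworth~\cite{GW} about this function, keeping their lettering.

A group $\Gamma$ acting properly and isometrically on $X$ is
{\em convex cocompact\/} if it preserves a nonempty closed convex set $N$
with compact quotient $N/\Gamma$.

\begin{thmA}
If $\rho$ is an isomorphism of $\pi_1(S)$ onto a convex cocompact group,
then $E_\rho$ is proper.
\end{thmA}

This is the case $Q=1$ of the next theorem, whose basic example is the
fiber group of a closed hyperbolic $3$-manifold fibering over the circle.
(See Verjovsky~\cite{V} for a recent application.)

\begin{thmC}
Let $\rho$ be an isomorphism of $\pi_1(S)$ onto a normal subgroup of a
convex cocompact group $\Gamma$. Let $Q=\Gamma/\rho(\pi_1(S))$ act on
$\Teich$ through outer automorphisms of $\pi_1(S)$. Then $E_\rho$ descends
to a proper function
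\[
\Teich/Q\xrightarrow{E'_\rho}\R .
\]
\end{thmC}

In \cite{GW} the centralizer of $\rho(\pi_1(S))$ in $\Gamma$ is assumed to
be trivial; here it is arbitrary. We do not revisit the application to
spaces of representations, or the examples of non-properness, given there.

The subject begins with Schoen-Yau~\cite{SY} and
Sacks-Uhlenbeck~\cite{SU}; Tromba~\cite{T} treats the Fuchsian case. The
classical argument has three stages. The collar lemma converts an energy
bound into a lower bound on the systole, Mumford's theorem~\cite{M} makes
the surfaces converge after a change of marking, and a compactness theorem
for maps controls the markings. (See also Rupflin-Topping~\cite{RT} and,
for metric targets, Soultanis-Wenger~\cite{SW}.) The proof in \cite{GW}
first constructs harmonic maps into $X$. It then combines the Lipschitz
estimates of Korevaar-Schoen~\cite{KS} with Mumford's theorem, the
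properness of the action of diffeomorphisms on metrics, and the
Arzel\`a-Ascoli theorem.

Labourie~\cite{L} found another route for Hadamard manifolds. Adapting
Croke-Fathi~\cite{CF}, he bounds the energy of a {\em well displacing\/}
representation from below in terms of the intersection of two hyperbolic
metrics, and then uses the properness of the intersection. This gives
Theorem~A for such targets. It does not give Theorem~C, since the fiber
groups above are not well displacing.

Our proof works with an arbitrary equivariant map $f$ of finite energy
$E(f)$. Give $S$ a hyperbolic metric, and for $z\in\tS$ and $r>0$ put
\[
D_r(z):=\max\big\{\,d_X\big(f(z),\rho(c)f(z)\big)\ \big|\
c\in\pi_1(S),\ d(z,cz)\le r\,\big\}.
\]
We show, using little more than the triangle inequality, that
\begin{equation}\tag{$*$}\label{eq:star}
\int_S D_r^2\,dA\ \le\ 4\,r\sinh(r)\,E(f).
\end{equation}
The constant does not involve the injectivity radius, so \eqref{eq:star}
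can be used at every scale. For small $r$ it bounds the systole from
below. For large $r$ it produces a generating set of $\pi_1(S)$ with
bounded displacement both in $\tS$ and in $X$. The bound in $X$ leaves
finitely many such sets modulo $\Gamma$. For each of them, the bounds in
$\tS$ confine the hyperbolic structure to a compact set.

The overall plan, systole first and marking second, is that of
\cite{SY,SU,GW}, and the individual devices are also old. The subdivision
in Lemma~\ref{L:scale} is the idea of the sub-partition lemma of
\cite[\S1.3]{KS}, and integration over the geodesic flow is used in
\cite{CF,L}. Comparing two values of a map by averaging over a common disc
is familiar from Morrey's inequality. Lemmas~\ref{L:surface} and
\ref{L:compact} are the elementary observations behind Mumford's theorem.
What appears to be new is the inequality \eqref{eq:star}, and its use in
place of both the collar argument and the convergence of maps.

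\section*{Notation and Terminology}

Elements of $\pi_1(S)$ act on the universal cover $\tS$ as deck
transformations. Given a hyperbolic metric on $S$, we write $d$ for the
distance in $\tS$, $B(z,r)$ for the open disc in $\tS$, and $dA$ for the
area element. Functions on $\tS$ invariant under $\pi_1(S)$ are regarded
as functions on $S$. The {\em systole\/} is the length of a shortest
closed geodesic. We shall use
\[
\area B(z,r)=2\pi(\cosh r-1)\ge\pi r^2,\qquad
\area(S)=2\pi|\chi(S)|\ge4\pi .
\]

Until \S\ref{S:displacing}, $\rho$, $\Gamma$ and $N$ are as in Theorem~C.
For $\gamma\in\Gamma$, the automorphism $\psi_\gamma$ of $\pi_1(S)$ is
defined by $\rho(\psi_\gamma(c))=\gamma\rho(c)\gamma^{-1}$.

\section{Equivariant maps and energy}\label{S:energy}

Let $g$ be a hyperbolic metric on $S$ and let $\tS\xrightarrow{f}X$ be
$\rho$-equivariant. As in \cite{KS}, maps are Borel, have separable image,
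and are locally square integrable. Define
\[
h_r(z):=\int_{B(z,r)}d_X\big(f(z),f(w)\big)^2\,dA(w),\qquad
H(r):=\int_S h_r\,dA .
\]
The second integral makes sense because equivariance gives
$h_r(cz)=h_r(z)$ for $c\in\pi_1(S)$. The {\em energy\/} of $f$ is
\begin{equation}\label{eq:energy}
E(f)=E_g(f):=\limsup_{r\to0}\ \frac{4}{\pi r^4}\,H(r).
\end{equation}
This is the definition of Korevaar and Schoen. Averaging over circles
instead of discs, as in \cite{GW}, gives the same energy up to a
normalizing constant \cite[Theorem 1.5.1]{KS}. For a smooth map into a
Riemannian manifold, \eqref{eq:energy} equals $\int_S\Vert df\Vert^2\,dA$.

Put $E_\rho(g):=\inf_f E_g(f)$, which is finite \cite[\S2.6]{KS}. It
depends only on the isotopy class of $g$, that is, on a point of $\Teich$.

The function $E_\rho$ is continuous. Indeed, if $g'$ is $K$-bi-Lipschitz
to $g$, then $B'(z,r)\subset B(z,Kr)$ and $dA'\le K^2dA$. Thus
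$H'(r)\le K^4H(Kr)$, so $E_{g'}(f)\le K^8E_g(f)$ for every $f$, and the
same holds with $g$ and $g'$ exchanged.

\section{Bounded geometry}

We begin with the target. For $x\in X$ and $R>0$, let
\[
\Pi(x,R):=\{c\in\pi_1(S)\mid d_X(x,\rho(c)x)\le R\}.
\]
This set is finite when $x\in N$, because $\Gamma$ acts properly and
closed balls in $N$ are compact. (Even if $X$ is not locally compact, $N$
is, since $N\to N/\Gamma$ is locally the quotient by a finite group. So
the Hopf-Rinow theorem \cite[I.3.7]{BH} applies to $N$.)

\begin{lemma}\label{L:finite}
For each $R>0$ there is a finite set $F_R\subset\pi_1(S)$ such that, for
every $x\in X$, some $\gamma\in\Gamma$ satisfies
$\psi_\gamma(\Pi(x,R))\subset F_R$.
\end{lemma}

\begin{proof}
Fix $x_0\in N$ and $R_0$ such that every $\Gamma$-orbit in $N$ comes
within $R_0$ of $x_0$. Let $F_R:=\Pi(x_0,R+2R_0)$. Given $x$, let $y$ be
the nearest point of $N$, and choose $\gamma$ with
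$d_X(\gamma y,x_0)\le R_0$. Nearest point projection is equivariant and
$1$-Lipschitz \cite[II.2.4]{BH}, so
\[
\psi_\gamma(\Pi(x,R))\subset\psi_\gamma(\Pi(y,R))=\Pi(\gamma y,R)
\subset F_R .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:eps}
There is $\varepsilon>0$ such that $d_X(x,\rho(c)x)>\varepsilon$ for all
$x\in X$ and all $c\ne1$ in $\pi_1(S)$.
\end{lemma}

\begin{proof}
Let $n=\#F_1$ and $\varepsilon=1/n$. If $d_X(x,\rho(c)x)\le\varepsilon$,
then $1,c,\dots,c^n$ lie in $\Pi(x,1)$, which has at most $n$ elements.
Since $\pi_1(S)$ is torsion-free, $c=1$.
\end{proof}

Next we turn to the domain.

\begin{lemma}\label{L:surface}
Give $S$ a hyperbolic metric with systole $s$.
\begin{enumerate}
\item The $s/2$-neighborhood of a minimizing geodesic segment of length
$L$ in $S$ has area at least $\pi sL/4$.
\item If $r\ge24|\chi(S)|/s$ and $z\in\tS$, then
$\{c\mid d(z,cz)\le r\}$ generates $\pi_1(S)$.
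\end{enumerate}
\end{lemma}

\begin{proof}
(1) The segment contains $\lfloor L/s\rfloor+1$ points spaced $s$ apart.
The open discs of radius $s/2$ about them are embedded and disjoint, and
each has area at least $\pi s^2/4$.

(2) By (1), the diameter $\delta$ of $S$ is at most $8|\chi(S)|/s\le r/3$.
Given $c$, subdivide the segment from $z$ to $cz$ into pieces of length at
most $\delta$. The $i$th division point lies within $\delta$ of some
$c_iz$, where we take $c_0=1$ and $c_m=c$ at the ends. Then $c$ is the
product of the elements $c_{i-1}^{-1}c_i$, each of which moves $z$ by at
most $3\delta$.
\end{proof}

\section{The displacement inequality}

Fix a hyperbolic metric on $S$ and an equivariant map $f$ of finite
energy.

\begin{lemma}\label{L:scale}
For every $r>0$,
\[
H(r)\le\frac{\pi}{4}\,r^3\sinh(r)\,E(f).
\]
\end{lemma}

\begin{proof}
For a unit tangent vector $v$ of $\tS$, let $v(t)$ be the geodesic it
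determines, and put
\[
\Delta_t(v):=d_X\big(f(v(0)),f(v(t))\big).
\]
This descends to the unit tangent bundle of $S$. Let $\Vert\cdot\Vert$ be
the $L^2$ norm there for the Liouville measure $dA\,d\theta$. In polar
coordinates,
\[
H(r)=\int_0^r\Vert\Delta_t\Vert^2\sinh t\,dt .
\]
Let $\phi_t$ be the geodesic flow and $n$ a positive integer. The triangle
inequality gives
$\Delta_t\le\sum_{k=0}^{n-1}\Delta_{t/n}\circ\phi_{kt/n}$. Since the flow
preserves the measure, $\Vert\Delta_t\Vert\le n\Vert\Delta_{t/n}\Vert$.
Moreover, for $0\le t\le r$,
\[
\sinh t\le\frac{\sinh r}{r}\,t\le\frac{\sinh r}{r}\,n\sinh(t/n).
\]
Therefore
\[
H(r)\le\frac{\sinh r}{r}\,n^3\int_0^r\Vert\Delta_{t/n}\Vert^2\sinh(t/n)\,dt
=r^3\sinh(r)\,\frac{H(r/n)}{(r/n)^4}.
\]
Let $n\to\infty$ and use \eqref{eq:energy}.
\end{proof}

The function $D_r$ of the Introduction is measurable, and it is
$\pi_1(S)$-invariant because $f$ is equivariant.

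\begin{proposition}\label{P:star}
The inequality \eqref{eq:star} holds for every $r>0$.
\end{proposition}

\begin{proof}
Suppose $d(z,cz)\le r$, and let $m$ be the midpoint of $z$ and $cz$. The
disc $B(m,r/2)$ lies in both $B(z,r)$ and $B(cz,r)$. Integrating
\[
d_X\big(f(z),f(cz)\big)^2\le
2\,d_X\big(f(z),f(w)\big)^2+2\,d_X\big(f(cz),f(w)\big)^2
\]
over $w\in B(m,r/2)$ yields
\[
\frac{\pi r^2}{4}\,d_X\big(f(z),\rho(c)f(z)\big)^2
\le2h_r(z)+2h_r(cz)=4h_r(z).
\]
The right side does not depend on $c$. Hence
$D_r^2\le16h_r/(\pi r^2)$. Integrate over $S$ and apply
Lemma~\ref{L:scale}.
\end{proof}

\section{The action of $\Gamma$ on $\Teich$}\label{S:action}

Holonomy identifies $\Teich$ homeomorphically with the space of discrete
faithful representations
\[
\pi_1(S)\xrightarrow{j}\PSL
\]
modulo conjugation by isometries of the hyperbolic plane $\Hyp$ (see
\cite[\S10.3]{FM}). In these terms $\gamma\in\Gamma$ acts by
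$[j]\mapsto[j\circ\psi_\gamma^{-1}]$, and this action factors through $Q$.
If $\Hyp\xrightarrow{f}X$ intertwines $j$ with $\rho$, then
$\gamma\circ f$ intertwines $j\circ\psi_\gamma^{-1}$ with $\rho$ and has
the same energy. So $E_\rho$ descends to a continuous function $E'_\rho$
on $\Teich/Q$.

Fix a point $o\in\Hyp$.

\begin{lemma}\label{L:compact}
Let $A$ be a finite generating set of $\pi_1(S)$ and let $r,s>0$. The
homomorphisms $\pi_1(S)\xrightarrow{j}\PSL$ satisfying
\begin{itemize}
\item $d(o,j(c)o)\le r$ for all $c\in A$,
\item $d(o,j(c)o)\ge s$ for all $c\ne1$,
\end{itemize}
are discrete and faithful, and their classes form a compact subset
$\mathcal K(A,r,s)$ of $\Teich$.
\end{lemma}

\begin{proof}
The isometries moving $o$ by at most $r$ form a compact set, so the first
condition defines a compact subset of $\Hom(\pi_1(S),\PSL)$. The second
condition is closed, and it forces $j$ to be injective with discrete
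image.
\end{proof}

\section{Properness of the energy function}\label{S:proof}

Fix $B>0$, let $\varepsilon$ be as in Lemma~\ref{L:eps}, and set
\[
s_0:=\min\Big\{1,\frac{\varepsilon^2}{160B}\Big\},\qquad
r:=\frac{24|\chi(S)|}{s_0},\qquad R:=\sqrt{Br\sinh r}.
\]
Consider any hyperbolic metric $g$ with $E_\rho(g)<B$, and choose an
equivariant map $f$ with $E_g(f)<B$.

\begin{lemma}\label{L:systole}
The systole $s$ of $g$ is at least $s_0$.
\end{lemma}

\begin{proof}
We may suppose $s\le1$. Let $p\in S$ lie on a shortest closed geodesic,
corresponding to $c\in\pi_1(S)$. A hyperbolic disc of radius $1$ has area
less than $4\pi$, so it cannot cover $S$. Hence some minimizing segment of
length $1$ starts at $p$. Its $s/2$-neighborhood $U$ has area at least
$\pi s/4$, by Lemma~\ref{L:surface}(1).

Every point of $U$ has a lift $z$ within distance $3/2$ of the axis of
$c$. The arc from $z$ to $cz$ equidistant from the axis has length at most
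$s\cosh(3/2)<3s$. By Lemma~\ref{L:eps}, $D_{3s}\ge\varepsilon$ on $U$. Now
\eqref{eq:star} gives
\[
\frac{\pi s}{4}\,\varepsilon^2\le\int_S D_{3s}^2\,dA
\le12\,s\sinh(3s)\,B\le12\sinh(3)\,s^2B .
\]
Since $48\sinh(3)/\pi<160$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
Apply \eqref{eq:star} again, at the scale $r$. Since $\area(S)>4$, there
is a point $z\in\tS$ with $D_r(z)\le R$. This says that
\[
A:=\{c\in\pi_1(S)\mid d(z,cz)\le r\}\ \subset\ \Pi(f(z),R).
\]
By Lemmas~\ref{L:systole} and \ref{L:surface}(2), $A$ generates
$\pi_1(S)$. By Lemma~\ref{L:finite}, $\psi_\gamma(A)\subset F_R$ for some
$\gamma\in\Gamma$.

Identify $\tS$ isometrically with $\Hyp$ so that $z=o$, and let $j$ be the
resulting holonomy of $g$. The elements of $j(A)$ move $o$ by at most $r$,
and every $j(c)$ with $c\neq1$ moves it by at least $s_0$. Thus
\[
[j\circ\psi_\gamma^{-1}]\ \in\ \mathcal K(\psi_\gamma(A),r,s_0)\ \subset\
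\mathcal K:=\bigcup_{A'}\mathcal K(A',r,s_0),
\]
where $A'$ runs over the finitely many subsets of $F_R$ which generate
$\pi_1(S)$. The set $\mathcal K$ does not depend on $g$, and it is compact
by Lemma~\ref{L:compact}.

We have shown that $\{E'_\rho<B\}$ lies in the image of $\mathcal K$ in
$\Teich/Q$. Since $E'_\rho$ is continuous, the preimage of a compact
subset of $(-\infty,B)$ is a closed subset of this compact image. As $B$
was arbitrary, $E'_\rho$ is proper.
\end{proof}

\section{Well displacing representations}\label{S:displacing}

Convex cocompactness entered only through the conclusion of
Lemma~\ref{L:finite}. We end by noting that, with one further citation,
the argument also recovers Labourie's theorem~\cite{L}, for any NPC
target.

Write $|a|:=\inf_x d(x,ax)$ for the translation length of an isometry $a$,
and fix $[j_0]\in\Teich$. An isometric action $\rho$ of $\pi_1(S)$ on $X$
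is {\em well displacing\/} if there are $\alpha,\beta>0$ such that
$|\rho(c)|\ge\alpha|j_0(c)|-\beta$ for all $c\in\pi_1(S)$.

\begin{proposition}
If $\rho$ is well displacing, then $E_\rho$ is proper on $\Teich$.
\end{proposition}

\begin{proof}
It suffices to verify the conclusion of Lemma~\ref{L:finite} for
$\Gamma=\pi_1(S)$, acting on $X$ by $\rho$. By
Breuillard-Fujiwara~\cite[Theorem 1.4]{BF}, there is a constant $\kappa$
such that every nonempty finite set $T$ of isometries of $\Hyp$ satisfies
\[
\inf_{z\in\Hyp}\ \max_{a\in T}\ d(z,az)\ <\
\kappa+\max_{a,b\in T}\ \max\{|a|,\tfrac12|ab|\}.
\]
Let $A\subset\Pi(x,R)$ be finite and nonempty. Elements of $A$, and
products of two of them, move $x$ by at most $2R$. Their translation
lengths under $j_0$ are therefore at most $(2R+\beta)/\alpha$. So some
point of $\Hyp$ is moved at most $\kappa+(2R+\beta)/\alpha$ by all of
$j_0(A)$. Lemma~\ref{L:finite}, applied to the cocompact action $j_0$,
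conjugates $A$ into a finite set $F$ independent of $x$ and $A$. In
particular $\#A\le\#F$. Hence $\Pi(x,R)$ is itself finite, and we may take
$A=\Pi(x,R)$.
\end{proof}

\end{document}
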